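\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddc}{i\partial\bar\partial}
\newcommand{\R}{\mathbb R}

\title[The Calabi--Yau theorem from a fixed heat kernel]
{The Calabi--Yau theorem from the maximum principle\\ and a fixed heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, on a compact K\"ahler manifold with $c_1=0$,
the K\"ahler--Ricci flow exists for all time and converges exponentially to
the unique Ricci-flat metric in its class. Let $\psi$ be the K\"ahler
potential, normalized at each time to have minimum zero. The maximum
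principle gives $\omega\leq Ke^{A\psi}\omega_0$, so the background
Laplacians of both $\psi$ and $e^{-A\psi}$ are bounded below. Averaging these
two functions against the heat kernel of the initial metric bounds $\psi$.
This takes the place of Yau's $C^0$ estimate. Exponential convergence then
comes from one integration by parts. We use no Moser iteration,
Alexandrov--Bakelman--Pucci estimate, pluripotential theory, entropy
estimate, or Harnack inequality for the evolving metric.
\end{abstract}
\maketitle

\section{Introduction}

The existence of Ricci-flat K\"ahler metrics was conjectured by Calabi
\cite{Calabi}, who showed their uniqueness, and was proved by Yau
\cite{Yau}. Cao \cite{Cao} obtained these metrics as limits of the
K\"ahler--Ricci flow. In both proofs the delicate step is a uniform bound for
the K\"ahler potential. Chow and Liao \cite{CL} recently derived that bound
from a diameter estimate, which rests on Bamler's theory of pointed Nash
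entropy.

We show here that a few lines of linear analysis on the initial manifold
suffice for this step. The outcome is a short proof of the following
theorem.

\begin{theorem}[Calabi--Yau; Cao]\label{thm:main}
Suppose that $(X,\omega_0)$ is a compact connected K\"ahler manifold of complex
dimension $n\geq1$ and that $c_1(X)$ vanishes in $H^2(X;\R)$. There is
exactly one Ricci-flat K\"ahler form $\omega_\infty$ in the class
$[\omega_0]$. The solution of
\[
 \partial_t\omega=-2\rho(\omega),\qquad \omega(0)=\omega_0,
\]
is defined on $[0,\infty)$, and there are positive constants $c$ and
$C_0,C_1,\dots$ with
\[
 \|\omega(t)-\omega_\infty\|_{C^k(g_0)}\leq C_ke^{-ct}
 \qquad(t\geq0,\ k\geq0).
\]
\end{theorem}

Here $\rho$ denotes the Ricci form. The convergence takes place on the given
complex manifold, with no diffeomorphisms applied, and the canonical bundle
need not be trivial.

\subsection{Outline of the argument}
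Write $\omega=\omega_0+\ddc\varphi$ and $\psi=\varphi-\min_X\varphi$. There are
three steps.

First, the maximum principle bounds the volume density and gives
$\omega\leq Ke^{A\psi}\omega_0$, with $K$ and $A$ independent of time. No
bound for $\psi$ is needed for this.

Second, we freeze the time. The function $e^{-A\psi}$ has maximum one and
background Laplacian bounded below, so a heat-kernel average of it is at
least $1/2$. Thus $\psi$ is close to its minimum on a definite part of $X$.
The Laplacian of $\psi$ is also bounded below, so $\psi$ is close to its
maximum on average. The two statements together bound $\max\psi$, and all
the metrics $\omega(t)$ are uniformly equivalent.

Third, equivalence gives derivative bounds and long-time existence. The
variance of the volume density with respect to a fixed measure then decays
exponentially by the Poincar\'e inequality.

\subsection{Earlier work}
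The scalar reduction and the density bound in Section~\ref{sec:potential}
are Cao's. Section~\ref{sec:metric} is a version of the second-order
estimate of Aubin \cite{Aubin} and Yau \cite{Yau}. Testing on tangent vectors
instead of taking a trace is a familiar variant, used for example by
Hou--Ma--Wu \cite{HMW}. The derivative bounds follow from Calabi's
third-order estimate \cite{Calabi3}, in the form developed by
Phong--\v Se\v sum--Sturm \cite{PSS} and Sherman--Weinkove \cite{SW}. We prove
them in the appendix for completeness.

The closest precedents for the second step are due to Weinkove
\cite[\S3]{W} and Tosatti--Weinkove \cite[\S3]{TW}. They showed that an
estimate of the form $\tr_{\omega_0}\omega\leq Ce^{A(\varphi-\inf\varphi)}$
implies a bound for $\varphi$, and the idea of proving the estimates in this
order is theirs. They run a Moser iteration on an exponential of $\varphi$.
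They then conclude either with Tian's exponential integrability theorem or
with a measure estimate for sublevel sets and an $L^1$ bound. Our
contribution is the direct proof of this implication in
Lemma~\ref{lem:kernel}, which we have not found in the literature, and the
resulting short route to Theorem~\ref{thm:main}. Normalizing by the minimum
on each time slice lets us apply the lemma at every time, with no separate
control of the drift of $\varphi$.

The shortest earlier route known to us is Cao's, together with its later
refinements; see Song--Weinkove \cite[\S4]{SoW} for an exposition. Besides
the maximum-principle estimates, Cao uses Yau's Moser iteration for the
potential, and a Li--Yau Harnack inequality followed by an energy argument
for convergence. The iteration can be exchanged for Ko\l odziej's
pluripotential estimate \cite{Kol} or for B\l ocki's argument with the
Alexandrov--Bakelman--Pucci principle \cite{Blocki}. Here
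Lemma~\ref{lem:kernel} replaces all of these potential estimates. The identity
\eqref{eq:energy}, a variant of Cao's energy argument with a fixed
measure, makes the Harnack inequality unnecessary.

Chow and Liao \cite{CL} use a Schwarz estimate and the derivative bounds of
\cite{SW}, which correspond to our Section~\ref{sec:metric} and appendix. In
addition they use scalar-curvature decay, a segment inequality, and the
relative-volume comparison that Jian--Song \cite{JS} derived from Bamler's
estimates \cite{Bamler}. None of these three appears below. Streets
\cite{Streets} has recently extended Theorem~\ref{thm:main} to the
pluriclosed flow, by an argument that includes Moser iterations for both the
potential and the metric.

\subsection{Conventions and standard inputs}
After rescaling time by a factor of two, the flow is
$\partial_t\omega=-\rho(\omega)$, and we use this form from now on. In
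holomorphic coordinates,
\[
 \omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad
 \rho(\omega)=-\ddc\log\det g,\qquad
 \Delta=g^{j\bar k}\partial_j\partial_{\bar k},\qquad L=\partial_t-\Delta.
\]
We write $\Delta_0$ for the Laplacian of $g_0$. Pointwise norms refer to
$g(t)$ unless marked otherwise, and function-space norms refer to $g_0$.
Constants never depend on $t$. Fix finitely many coordinate balls, each
relatively compact in a larger chart, such that the concentric balls of half
the radius cover $X$.

We use the maximum principle, the $\partial\bar\partial$-lemma, and
short-time existence and uniqueness for strictly parabolic scalar equations
on a closed manifold. We also use two groups of linear facts about the fixed
metric $g_0$.
\begin{itemize}
\item For $s>0$, the operator $P_s=e^{s\Delta_0}$ satisfies $P_s1=1$ and has a
continuous, strictly positive kernel $p_s$ on $X\times X$ with respect to
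$\omega_0^n$; see \cite[Chapters 7 and 8]{Grig}.
\item The Poincar\'e inequality, the Sobolev embedding $H^{k+n+1}\subset C^k$,
and the interpolation inequality
$\|v\|_{H^k}^2\leq C_k\|v\|_{L^2}\|v\|_{H^{2k}}$ hold on $(X,g_0)$.
\end{itemize}
The appendix uses two more linear estimates, which are stated there.

\section{The potential and the volume density}\label{sec:potential}

Because $\rho(\omega_0)$ is exact, it equals $\ddc f_0$ for a smooth real
function $f_0$. Put $\Omega=e^{f_0}\omega_0^n$, with the constant in $f_0$
chosen so that $\int_X\Omega=\int_X\omega_0^n$. Every K\"ahler form $\omega$
then satisfies
\begin{equation}\label{eq:ricci}
 \rho(\omega)=-\ddc\log(\omega^n/\Omega).
\end{equation}
Let $\varphi$ be the solution, on its maximal interval $[0,T)$, of
\begin{equation}\label{eq:scalar}
 \partial_t\varphi=u:=\log\frac{\omega^n}{\Omega},\qquad
 \omega=\omega_0+\ddc\varphi>0,\qquad \varphi(0)=0.
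\end{equation}
By \eqref{eq:ricci}, $\omega(t)$ solves the K\"ahler--Ricci flow. Conversely,
any solution of the flow starting at $\omega_0$ arises in this way, with
$\varphi=\int_0^t\log(\omega^n/\Omega)$.

Put $S=\tr_\omega\omega_0$. Differentiating \eqref{eq:scalar} in time, and
tracing $\omega=\omega_0+\ddc\varphi$, we get
\begin{equation}\label{eq:L}
 Lu=0,\qquad L\varphi=u-n+S.
\end{equation}
Since $u(0)=-f_0$, the maximum principle gives, with $F=\max_X|f_0|$,
\begin{equation}\label{eq:density}
 |u|\leq F,\qquad e^{-2F}\omega_0^n\leq\omega^n\leq e^{2F}\omega_0^n.
\end{equation}

\section{A metric bound on each time slice}\label{sec:metric}

\begin{lemma}\label{lem:vector}
Let $\xi\neq0$ be a $(1,0)$-vector field with constant coefficients in a
holomorphic chart, and let $a=|\xi|^2$. Let $\partial_\xi g$ be the tensor
with components $\xi^j\partial_jg_{k\bar l}$. Then
\[
 La=-|\partial_\xi g|^2,\qquad L\log a\leq0.
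\]
\end{lemma}
\begin{proof}
Change coordinates linearly so that $g_{k\bar l}=\delta_{kl}$ at the given
point and time. There the flow equation reads
\[
 \partial_ta=\partial_\xi\partial_{\bar\xi}\log\det g
 =\sum_k\partial_\xi\partial_{\bar\xi}g_{k\bar k}
  -\sum_{k,l}|\partial_\xi g_{k\bar l}|^2.
\]
By the K\"ahler condition the first sum is $\Delta a$, which proves the
identity. The same condition gives
$\partial_ka=\sum_l\overline{\xi^l}\,\partial_\xi g_{k\bar l}$, so
$|\partial a|^2\leq a|\partial_\xi g|^2$. Hence
$L\log a=La/a+|\partial a|^2/a^2\leq0$.
\end{proof}

Set $m(t)=\min_X\varphi(\cdot,t)$ and $\psi=\varphi-m\geq0$.

\begin{proposition}\label{prop:slice}
There are constants $A,K\geq1$ such that $\omega\leq Ke^{A\psi}\omega_0$ on
$X\times[0,T)$.
\end{proposition}
\begin{proof}
By compactness and homogeneity in $\xi$, there is $B\geq0$ such that
$\ddc\log|\xi|_{g_0}^2\leq B\omega_0$ for every nonzero constant field $\xi$
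on each of our coordinate balls. Take
\[
 A=B+1,\qquad K=e^{2F}\bigl(A(n+2F)\bigr)^{n-1}.
\]
For $T'<T$, consider the continuous function
\[
 Q=\log|\xi|^2-\log|\xi|_{g_0}^2-A\psi
\]
on the compact space $\mathbb P(T^{1,0}X)\times[0,T']$. We must show that
$Q\leq\log K$. As $Q=0$ at $t=0$, we may assume that the maximum occurs at a
vector $\xi$ over a point $x_1$, at a time $t_1>0$. Extend $\xi$ with
constant coefficients to one of the balls containing $x_1$.

Since $|\partial_t\varphi|\leq F$, we have $m(t)\geq m(t_1)-F(t_1-t)$ for
$t\leq t_1$, with equality at $t_1$. So, among times $t\leq t_1$, the smooth
function
\[
 \widetilde Q=\log|\xi|^2-\log|\xi|_{g_0}^2-A\varphi+AFt
\]
also has a maximum at $(x_1,t_1)$. At that point, Lemma~\ref{lem:vector} and
\eqref{eq:L} give
\[
 0\leq L\widetilde Q\leq BS-A(u-n+S)+AF\leq A(n+2F)-S.
\]
There the eigenvalues of $\omega$ relative to $\omega_0$ are each at least
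$1/S$, and their product is at most $e^{2F}$. Each is therefore at most
$e^{2F}S^{n-1}\leq K$. Because $\psi\geq0$, we conclude that
$\max Q\leq\log K$.
\end{proof}

\section{The initial heat kernel bounds the potential}\label{sec:kernel}

The next lemma is the main point of the paper. It concerns only the fixed
Riemannian manifold $(X,g_0)$.

\begin{lemma}\label{lem:kernel}
Let $A,b>0$, and put $s=1/(2Ab)$ and $\Lambda=\max p_s/\min p_s$. If a smooth
function $\psi$ on $X$ satisfies
\[
 \min_X\psi=0,\qquad -b\leq\Delta_0\psi\leq be^{A\psi},
\]
then $\max_X\psi\leq(\Lambda+2)/A$.
\end{lemma}
\begin{proof}
If $\Delta_0v\geq-\beta$ for a constant $\beta$, then
$P_sv-v=\int_0^sP_r\Delta_0v\,dr\geq-\beta s$. We apply this to $\psi$ and to
$w=e^{-A\psi}$, which satisfies
\[
 \Delta_0w=A^2w|\partial\psi|_{g_0}^2-Aw\Delta_0\psi\geq-Ab.
\]
Let $M=\max\psi$, and choose $x,y$ with $\psi(x)=0$ and $\psi(y)=M$. We obtain
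\[
 P_sw(x)\geq\frac12,\qquad P_s(M-\psi)(y)\leq\frac1{2A}.
\]
As $M-\psi\geq0$, moving the base point from $y$ to $x$ in the second
inequality costs at most a factor $\Lambda$. Also
$Mw=(M-\psi)w+\psi e^{-A\psi}\leq(M-\psi)+1/A$. Therefore
\[
 \frac M2\leq P_s(Mw)(x)\leq P_s(M-\psi)(x)+\frac1A
 \leq\frac{\Lambda}{2A}+\frac1A.\qedhere
\]
\end{proof}

Along the flow, $\Delta_0\psi=\tr_{\omega_0}\omega-n$. By positivity of
$\omega$ and Proposition~\ref{prop:slice}, the lemma applies at every time
with $b=nK$. Hence $\omega\leq Ke^{\Lambda+2}\omega_0$. The lower volume bound
in \eqref{eq:density} now bounds the eigenvalues from below as well, so for
some constant $N$,
\begin{equation}\label{eq:equivalence}
 N^{-1}\omega_0\leq\omega(t)\leq N\omega_0\qquad(0\leq t<T).
\end{equation}

\section{Long-time existence and exponential convergence}\label{sec:convergence}

\subsection{Existence for all time}
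Metric equivalence implies that
\begin{equation}\label{eq:derivatives}
 \sup_{0\leq t<T}\|\omega(t)\|_{C^k}<\infty\qquad\text{for every }k.
\end{equation}
This is known \cite[Corollary 1.2]{SW}, and Appendix~\ref{app:regularity}
contains a proof. Consequently $u=\partial_t\varphi$ is bounded in every
$C^k$. If $T$ were finite, $\varphi(t)$ would have a smooth limit as $t\to T$.
By \eqref{eq:equivalence} the limit would be a K\"ahler potential, and we
could continue the solution from it. Thus $T=\infty$.

\subsection{Decay of the volume density}
Let $h=e^u=\omega^n/\Omega$. It has mean one with respect to $\Omega$, by
Stokes' theorem, and $\partial_th=h\Delta u$. Integrating by parts in the
metric $g(t)$ and using $h\,\partial u=\partial h$, we find
\begin{equation}\label{eq:energy}
 \frac d{dt}\int_X(h-1)^2\,\Omega
 =2\int_X(h-1)\Delta u\;\omega^n
 =-2\int_X|\partial h|^2\,\Omega.
\end{equation}
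By \eqref{eq:equivalence}, $|\partial h|^2\geq N^{-1}|\partial h|_{g_0}^2$.
The Poincar\'e inequality of $g_0$ holds also for the fixed measure $\Omega$,
which is comparable to $\omega_0^n$. So the right side of \eqref{eq:energy}
is at most $-4c\int_X(h-1)^2\,\Omega$ for some $c>0$. Since
$|u|\leq e^F|h-1|$, it follows that $\|u\|_{L^2}\leq Ce^{-2ct}$.
Interpolation with the uniform derivative bounds, followed by Sobolev
embedding, gives
\[
 \|u(t)\|_{C^k}\leq C_ke^{-ct}\qquad(t\geq0,\ k\geq0).
\]
Hence $\varphi_\infty=\int_0^\infty u\,dt$ is smooth. The form
$\omega_\infty=\omega_0+\ddc\varphi_\infty$ lies in $[\omega_0]$ and, after
enlarging $C_k$, satisfies
\[
 \|\omega(t)-\omega_\infty\|_{C^k}
 \leq C\int_t^\infty\|u(r)\|_{C^{k+2}}\,dr\leq C_ke^{-ct}.
\]
It is positive by \eqref{eq:equivalence}. Since $u\to0$, we have
$\omega_\infty^n=\Omega$, and $\rho(\omega_\infty)=0$ by \eqref{eq:ricci}.

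\section{Uniqueness and concluding remarks}

Uniqueness follows by a classical argument. Suppose that
$\omega'=\omega_\infty+\ddc v$ is a Ricci-flat K\"ahler form; by the
$\partial\bar\partial$-lemma, every competitor in $[\omega_0]$ has this form.
By \eqref{eq:ricci}, $\log((\omega')^n/\Omega)$ is pluriharmonic, hence
constant. The total volumes agree, so $(\omega')^n=\Omega=\omega_\infty^n$.
The arithmetic--geometric mean inequality gives
\[
 \Delta_{\omega_\infty}v=\tr_{\omega_\infty}\omega'-n\geq0.
\]
Thus $v$ is constant and $\omega'=\omega_\infty$. This proves
Theorem~\ref{thm:main}.

Our bound for the potential passes through the second-order estimate, which
differentiates the equation twice. It therefore does not recover the
estimates of Yau and Ko\l odziej that depend only on the size of the volume
density. Theorem~\ref{thm:main} does not need that extra strength.

\appendix
\section{Derivative bounds from metric equivalence}\label{app:regularity}

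We deduce \eqref{eq:derivatives} from \eqref{eq:density} and
\eqref{eq:equivalence}. The first part follows \cite{PSS} and
\cite[\S2]{SW}. The second is the usual linear bootstrap.

\subsection{First derivatives}
On one of the fixed balls $U$, regard
$\Gamma_{ij}^k=g^{k\bar l}\partial_ig_{j\bar l}$ as a tensor, namely the
difference between the connection of $g$ and the flat connection. Put
$\Box=g^{p\bar q}\nabla_p\nabla_{\bar q}$. We have
$\nabla_{\bar q}\Gamma_{ij}^k=-R_{i\bar qj}{}^k$, so the second Bianchi
identity and the flow equation give
\[
 \Box\Gamma_{ij}^k=-\nabla_iR_j{}^k=\partial_t\Gamma_{ij}^k.
\]
The Ricci tensor acts on $\Gamma$ by the Hermitian operator
$(\mathcal R\Gamma)_{ij}^k=R_p{}^k\Gamma_{ij}^p-R_i{}^p\Gamma_{pj}^k
-R_j{}^p\Gamma_{ip}^k$, and
$g^{p\bar q}\nabla_{\bar q}\nabla_p\Gamma=\Box\Gamma-\mathcal R\Gamma$. Hence
\begin{align*}
 \partial_t|\Gamma|^2
 &=2\operatorname{Re}\langle\partial_t\Gamma,\Gamma\rangle
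   -\langle\mathcal R\Gamma,\Gamma\rangle,\\
 \Delta|\Gamma|^2
 &=2\operatorname{Re}\langle\Box\Gamma,\Gamma\rangle
   -\langle\mathcal R\Gamma,\Gamma\rangle
   +|\nabla\Gamma|^2+|\overline\nabla\Gamma|^2.
\end{align*}
Subtracting, $L|\Gamma|^2=-|\nabla\Gamma|^2-|\overline\nabla\Gamma|^2$.

Let $\chi\geq0$ be a cutoff supported in $U$ and equal to one on the half
ball. By \eqref{eq:equivalence}, $|\partial\chi|$ and $|\Delta\chi^2|$ are
bounded. Therefore
\[
 L(\chi^2|\Gamma|^2)
 \leq-\chi^2\bigl(|\nabla\Gamma|^2+|\overline\nabla\Gamma|^2\bigr)
  +C\chi|\Gamma|\bigl(|\nabla\Gamma|+|\overline\nabla\Gamma|\bigr)
  +C|\Gamma|^2
 \leq C'|\Gamma|^2.
\]
By Lemma~\ref{lem:vector} and \eqref{eq:equivalence}, the bounded function
$\sigma=\sum_jg_{j\bar j}$ satisfies
$L\sigma=-\sum_j|\partial_jg|^2\leq-C^{-1}|\Gamma|^2$. So
$L(\chi^2|\Gamma|^2+C''\sigma)\leq0$ for large $C''$. The function
$\chi^2|\Gamma|^2+C''\sigma$ is bounded at $t=0$ and on $\partial U$, hence
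everywhere. Thus $g(t)$ is uniformly bounded in $C^1(X)$.

\subsection{Higher derivatives}
The difference $g_{j\bar k}(t)-g_{j\bar k}(t')$ is uniformly Lipschitz in space.
It equals $\partial_j\partial_{\bar k}$ of the function
$\varphi(t)-\varphi(t')$, which is bounded by $F|t-t'|$. Comparing the
difference with its mollification at a small scale $r$ gives
\[
 |g_{j\bar k}(t)-g_{j\bar k}(t')|\leq Cr+Cr^{-2}|t-t'|.
\]
Taking $r$ proportional to $|t-t'|^{1/3}$ shows that $g$ is uniformly bounded
in the parabolic H\"older space $C^{\alpha,\alpha/2}$, with $\alpha=1/2$.

We now use two linear estimates. The first is
$\|dv\|_{C^0}\leq C\|\Delta_0v\|_{C^0}$ on $X$. Together with
\eqref{eq:equivalence}, it bounds $d\varphi$. The second is the interior
Schauder estimate \cite[Chapter IV]{Lieberman}: if $L$ is uniformly parabolic
on a cylinder and its coefficients are bounded in $C^{\alpha,\alpha/2}$, then
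\[
 \|v\|_{C^{2+\alpha,1+\alpha/2}}
 \leq C\bigl(\|v\|_{C^0}+\|Lv\|_{C^{\alpha,\alpha/2}}\bigr),
\]
where the left side is taken on a smaller cylinder with the same final time.
We apply it on $U\times[t-\delta,t]$, for $\delta=\min\{1,T/2\}$ and
$\delta\leq t<T$. On $[0,\delta]$ all bounds hold by smoothness.

Let $D^k$ denote real coordinate derivatives of order $k$ in space. Suppose
that $g,\dots,D^kg$ are uniformly bounded in $C^{\alpha,\alpha/2}$ and that
$D^{k+1}\varphi$ is uniformly bounded. We have just shown this for $k=0$.
Differentiating \eqref{eq:scalar} $k+1$ times expresses $L(D^{k+1}\varphi)$ as
a smooth function of $z,g^{-1},g,\dots,D^kg$. The Schauder estimate then
bounds $D^{k+1}\varphi$ in $C^{2+\alpha,1+\alpha/2}$ on the half balls, which
cover $X$. This gives the induction hypothesis for $k+1$ and proves
\eqref{eq:derivatives}.

\end{document}
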